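\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\EL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\pe}[1]{\langle#1\rangle}

\begin{document}

\title[Invariant subspaces of every restriction]{Trace class perturbations of normal operators:\\ invariant subspaces of every restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T=N+K$, where $N$ is a normal operator on a separable complex Hilbert space and $K$ is of trace class. We prove that every closed invariant subspace of $T$ of dimension greater than one properly contains a non zero one, and that the dual statement holds for codimension. This extends the recent theorem of Guo, Jiang, Wang and Zhu on trace class perturbations of subnormal operators. The same proof gives the hyperinvariant subspace theorem of Gallardo-Guti\'errez and Gonz\'alez-Do\~na without its logarithmic summability condition. The main step is to show that an operator $S$ has a non trivial closed invariant subspace whenever $XS=N'X$ with $N'$ normal and $X\neq0$, provided that $X$ is compact or $S$ is a compact perturbation of a normal operator. The result does not extend from restrictions to compressions to semi-invariant subspaces, even when $K=0$.
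\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Which perturbations of a normal operator still have invariant subspaces? If the spectrum lies on a smooth curve, classical resolvent estimates handle perturbations in any Schatten class (see \cite[Chapter 6]{RR}). Those estimates give nothing when the spectrum fills a region. Moreover, Hilbert space operators with no non trivial closed invariant subspace are now known to exist \cite{Cl,Ba}, so no general theorem will settle the matter.

The test case was formulated by Pearcy \cite[Problem K]{Pe}. He asked for an invariant subspace of $D+u\otimes v$, where $D$ is diagonal with eigenvalues dense in the unit disc. Let $(\alpha_n)$ and $(\beta_n)$ be the coefficients of $u$ and $v$ in the basis of eigenvectors of $D$. Foia\c{s}, Jung, Ko and Pearcy \cite{FJKP} found hyperinvariant subspaces when both sequences are in $\ell^{2/3}$. Fang and Xia \cite{FX} did so when both are in $\ell^1$, and Gallardo-Guti\'errez and Gonz\'alez-Do\~na \cite{GG22} when one of them is. The last two authors then proved the following.

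\begin{thm}[Gallardo-Guti\'errez and Gonz\'alez-Do\~na, \cite{GG24}]
Let $D$ be a bounded diagonal operator and suppose that $T=D+u\otimes v$ is not scalar. Then $T$ has a non trivial closed hyperinvariant subspace if $\alpha_n\beta_n=0$ for some $n$, or if
\[
\sum_n |\alpha_n|^2\log\frac1{|\alpha_n|}+|\beta_n|^2\log\frac1{|\beta_n|}<\infty .
\]
\end{thm}

They extended it in \cite{GG25} to trace class perturbations that satisfy a further summability condition. For invariant subspaces, the problem was recently solved without any such condition.

\begin{thm}[Guo, Jiang, Wang and Zhu, \cite{GJWZ}]
Every trace class perturbation of a subnormal operator on an infinite dimensional separable Hilbert space has a non trivial closed invariant subspace.
\end{thm}

See \cite{JJW} for an extension to operators of which a holomorphic function has this form.

These theorems produce one subspace. They cannot be iterated, because the classes they cover are not closed under restriction. For instance, the backward shift is a restriction of a rank-one perturbation of the bilateral shift. Its Fredholm index is positive, so it is not even a compact perturbation of a subnormal operator. Our aim is to show that invariant subspaces exist for \emph{all} restrictions and quotients. The spectral subspaces $H_T(\cdot)$ in the statement are defined in Subsection~\ref{ss:spectral}.

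\begin{thm}[Theorem \ref{main}]
Let $T=N+K$ with $N$ normal and $K$ of trace class.
\begin{enumerate}
\item[(a)] Every closed invariant subspace of $T$ of dimension greater than one properly contains a non zero one. Every closed invariant subspace of codimension greater than one is properly contained in one different from the whole space.
\item[(b)] If an open disc $\Delta$ meets $\sigma(T)$, then $H_T(\overline\Delta)\ne\{0\}$. If $\overline\Delta$ does not contain $\sigma(T)$, then $H_T(\overline\Delta)$ is not dense. Unless $T$ is scalar, it has a non trivial closed hyperinvariant subspace.
\end{enumerate}
\end{thm}

Assertion (a) is the contribution of this paper. It contains the theorem of \cite{GJWZ}, since a trace class perturbation of a subnormal operator is a restriction of a trace class perturbation of its normal extension. Assertion (b) comes out of the same proof. We record it so that the statement also contains the theorem of \cite{GG24}, and we claim no priority for it.

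The difficulty in (a) is that a restriction of $T$ may have spectral subspaces while its adjoint has none. What remains then is a one-sided intertwining with a normal operator, whose spectrum may be thin. Section~\ref{sec2} shows that this is enough. The proof follows the approximation scheme of S.~Brown \cite{Br}, but uses neither an $H^\infty$ functional calculus nor a dominating spectrum.

Section~\ref{sec3} proves Theorem~\ref{main} and draws some consequences. As in \cite{GJWZ}, we start by writing $K$ as a product of Hilbert--Schmidt operators. We use Cauchy transforms in the manner of Thomson \cite{Th} and of Aleman, Richter and Sundberg \cite{ARS}. Section~\ref{sec4} gives two examples that limit the result and says what is left open.

\subsection{The framework}
Throughout, $H$ is a separable complex Hilbert space, subspaces are closed, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. If $N$ is normal with spectral measure $E$, we write $\mu_x=\|E(\cdot)x\|^2$. Area measure is denoted by $m$, the open disc with centre $z$ and radius $r$ by $\Delta(z,r)$, and multiplication by the independent variable by $M_z$. For $L\subset\C$ we put $L^*=\{\bar z:z\in L\}$. A standard complex Gaussian variable $\mathsf g$ is normalized by $\Prob(|\mathsf g|>t)=e^{-t^2}$.

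\subsection{Spectral subspaces}\label{ss:spectral}
For $T\in\EL(H)$ and a closed set $L\subset\C$, let $H_T(L)$ be the set of vectors $x$ such that $(T-w)f(w)\equiv x$ for some analytic $f:\C\setminus L\to H$. This linear manifold is hyperinvariant. It is the usual spectral subspace when $T$ has the single-valued extension property. For disjoint closed sets, Liouville's theorem gives
\begin{equation}\label{orth}
H_T(L_1)\perp H_{T^*}(L_2^*)
\end{equation}
(see \cite[Proposition 2.5.1]{LN}). If both manifolds are non zero, the closure of the first is therefore a non trivial hyperinvariant subspace.

\subsection{Cauchy transforms and analytic capacity}
Let $\eta$ be a measure on $\C$ of finite total variation $\|\eta\|$, with values in $\C$ or in a separable Hilbert space. Its Cauchy transform
\[
\widehat\eta(z)=\int\frac{d\eta(\lambda)}{\lambda-z}
\]
is considered only at points where the integral converges absolutely. This is the case $m$-almost everywhere.

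We call a finite positive Borel measure $\tau$ \emph{admissible} if $\tau(\Delta(z,r))\le r$ for all discs, and $\tau\{|\widehat\eta|>t\}\le\|\eta\|/t$ for all complex measures $\eta$ and all $t>0$. Restrictions of admissible measures are admissible. We quote two results on the analytic capacity $\gamma$. The first is the comparability of $\gamma$ and $\gamma_+$, combined with the weak type estimate for the Cauchy transform.

\begin{thm}[Tolsa {\cite{To03}; see \cite[Chapters 2, 4 and 6]{To14}}]
There is an absolute constant $c_0>0$ such that every compact set $L$ carries an admissible measure of mass at least $c_0\gamma(L)$.
\end{thm}

\begin{thm}[Aleman, Richter and Sundberg, {\cite[Lemma B]{ARS}}]
There are absolute constants $\varepsilon_1,C_1>0$ such that, if $L\subset\overline{\mathbb D}$ is compact and $\gamma(L)<\varepsilon_1$, then $|p(0)|\le C_1\int_{\mathbb D\setminus L}|p|\,dm$ for all polynomials $p$.
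\end{thm}

\begin{corollary}\label{rep}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $L$ be a Borel subset of $\Delta=\Delta(z_0,r)$ such that $\tau(L)\le\varepsilon_0r$ for every admissible $\tau$. Then there is $g_0\in L^\infty(\Delta\setminus L)$ with $\int_{\Delta\setminus L} pg_0\,dm=p(z_0)$ for all polynomials $p$.
\end{corollary}

\begin{proof}
Take $\varepsilon_0<c_0\varepsilon_1$. Every compact subset of $L$ then has capacity less than $\varepsilon_1r$. By scaling and the inner regularity of $m$, evaluation at $z_0$ is bounded for the norm of $L^1(\Delta\setminus L)$. Apply the Hahn--Banach theorem.
\end{proof}

\section{Operators intertwined with a normal operator}\label{sec2}

This section is devoted to the following theorem.

\begin{theorem}\label{onesided}
Let $S\in\EL(H)$ and let $\NN$ be an invariant subspace of $S$ of codimension greater than one. Let $\sigma$ be a finite positive measure with compact support in $\C$, and let $X:H\to L^2(\sigma)$ be a non zero bounded operator with
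\[
XS=M_zX,\qquad X\NN=\{0\}.
\]
Suppose that $X$ is compact, or that $S$ is a compact perturbation of a normal operator. Then $S$ has an invariant subspace lying strictly between $\NN$ and $H$.
\end{theorem}

We need a form of the factorization theorem of Nikishin and Maurey \cite{Ni,Ma}. We include the proof because uniform constants matter later.

\begin{lemma}\label{NM}
Let $\tau$ be a finite measure and let $Y$ be a linear map from an inner product space to the measurable functions. Suppose that $\tau\{|Yx|>a\}\le\delta$ whenever $\|x\|\le1$. Then there is a set $\Omega$, with complement of measure at most $4\delta$, such that
\[
\int_\Omega|Yx|^2d\tau\le32a^2\|\tau\|\,\|x\|^2\qquad\text{for all }x.
\]
\end{lemma}

\begin{proof}
Let $(x_i)$ be a finite family with $\sum\|x_i\|^2=1$. Put $x=\sum\mathsf g_ix_i$, with independent Gaussians, so that $\Prob(\|x\|>2)\le1/4$. At any point where $\sum|Yx_i|^2>16a^2$ we have $\Prob(|Yx|>2a)\ge e^{-1/4}>3/4$. By Fubini's theorem, these points form a set of measure at most $2\delta$.

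Consider the convex weak$^*$ compact set of functions $0\le w\le1$ with $\int(1-w)\,d\tau\le2\delta$. To each finite family $(x_i)$ associate the function
\[
w\longmapsto\sum_i\Big(\int w|Yx_i|^2d\tau-16a^2\|\tau\|\,\|x_i\|^2\Big).
\]
These functions are convex and lower semicontinuous, they form a convex cone, and each is non-positive somewhere. By Ky Fan's lemma \cite[9.10]{DJT}, they are all non-positive at one $w$. Take $\Omega=\{w\ge1/2\}$.
\end{proof}

Until the proof of Theorem~\ref{onesided}, $\sigma$ is a probability measure with compact support, $X:H\to L^2(\sigma)$ is a contraction, and
\begin{equation}\label{U}
1_IX\text{ is not bounded from $H$ into $L^\infty(\sigma)$ for any $I$ with }\sigma(I)>0 .
\end{equation}
In particular, $\sigma$ has no atoms. For $\xi\in H$ and $g\in L^\infty(\sigma)$, put
\[
D(\xi,g)=\int|g\,X\xi|\,d\sigma .
\]

\begin{definition}
The operator $X$ has the \emph{halving property} if there is a constant $C$ such that, given $\xi,u\in H$, $g\in L^\infty(\sigma)$ and $\delta>0$, there are $\xi'\in H$ and $g'\in L^\infty(\sigma)$ with $|\pe{\xi'-\xi,u}|\le\delta$ and
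\[
D(\xi',g')\le\tfrac12D(\xi,g),\qquad
\|\xi'-\xi\|+\|X^*(g'-g)\|\le C\,D(\xi,g)^{1/2}.
\]
\end{definition}

Only the case $D(\xi,g)>0$ requires an argument. We first treat compact $X$. The next lemma finds a set on which $Xv$ is close to $1$, where $\|v\|$ is as small as possible up to an absolute factor.

\begin{lemma}\label{local}
There is an absolute constant $C_0$ with the following property. If $H_1\subset H$ has finite codimension and $\sigma(I)>0$, then there are $G\subset I$ with $\sigma(G)>0$ and $v\in H_1$ such that $|Xv-1|\le1/16$ on $G$ and
\[
\|v\|\int_G|Xy|\,d\sigma\le C_0\,\sigma(G)\,\|y\|\qquad(y\in H).
\]
\end{lemma}

\begin{proof}
After shrinking $I$, there is $b>0$ such that $|Xy|\le b\|y\|$ on $I$ for all $y\perp H_1$. By \eqref{U}, some $v_0\in H_1$ with $\|v_0\|\le1/(2b)$ satisfies $|Xv_0|\ge1$ on a subset of $I$ of positive measure. Replace $I$ by that subset.

Let $a$ be the least constant such that
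\[
\sigma\{z\in I:|Xy(z)|\ge1\}\le a^2\|y\|^2\qquad(y\in H_1).
\]
It is finite, and testing with $v_0$ gives $\sigma(I)\le a^2/(4b^2)$. Choose $w\in H_1\setminus\{0\}$ with $\sigma\{z\in I:|Xw|\ge1\}\ge a^2\|w\|^2/2$. Then $\|w\|\le1/b$. Testing with $w/2$ shows that
\[
\sigma\{z\in I:1\le|Xw|<2\}\ge a^2\|w\|^2/4 .
\]
Cover the annulus $1\le|c|\le2$ by $n_0$ discs of radius $1/16$ centred in it. For one of the centres $c$, the set $G=\{z\in I:|Xw-c|\le1/16\}$ has measure at least $a^2\|w\|^2/(4n_0)$. Put $v=w/c$, so that $\|v\|\le\|w\|$.

For $y\in H_1$,
\[
\int_G|Xy|\,d\sigma\le\int_0^\infty\min\Big\{\sigma(G),\frac{a^2\|y\|^2}{s^2}\Big\}ds
=2a\|y\|\sigma(G)^{1/2}\le\frac{4\sqrt{n_0}\,\sigma(G)\|y\|}{\|w\|}.
\]
For $y\perp H_1$, the integral is at most $b\,\sigma(G)\|y\|\le\sigma(G)\|y\|/\|w\|$. So $C_0=4\sqrt{n_0}+1$ works.
\end{proof}

We now select such sets at random, as in Maurey's empirical method.

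\begin{proposition}\label{compact}
If $X$ is compact, then it has the halving property.
\end{proposition}

\begin{proof}
Write $f=X\xi$ and $D=D(\xi,g)>0$. Choose $\theta>0$ so that the integral of $|fg|$ over $\Omega=\{|f|\ge\theta,\ g\ne0\}$ exceeds $15D/16$. Let $\varepsilon>0$ be small, and let $H_1\perp u$ be a subspace of finite codimension on which $X$ has norm at most $\varepsilon$.

Split $\Omega$ into countably many sets on each of which $|g|$ varies by at most a factor $2$ and $|f-c|\le|f|/20$ for a constant $c$. Exhaust these sets by means of Lemma~\ref{local}, multiplying each vector obtained by the corresponding $c$. This gives finitely many disjoint sets $G_j\subset\Omega$ and vectors $v_j\in H_1$ such that, with $D_j=\int_{G_j}|fg|\,d\sigma>0$,
\[
\sum_jD_j>\tfrac{15}{16}D,\qquad |f-Xv_j|\le\tfrac18|f|\ \text{ on }G_j,\qquad
\|v_j\|\,\|X^*(g1_{G_j})\|\le3C_0D_j .
\]
Put $p_j=D_j/\|v_j\|^2$. Since $D_j\le2\theta^{-1}\|g\|_\infty\|Xv_j\|^2$, we have $p_j\le2\theta^{-1}\|g\|_\infty\varepsilon^2<1$.

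Let $\omega_j$ be independent variables with values in $\{0,1\}$ and means $p_j$. Define
\[
w=\sum_j(\omega_j-p_j)v_j,\qquad\xi'=\xi-w,\qquad
g'=g+\sum_j\Big(\frac{\omega_j}{p_j}-1\Big)g1_{G_j}.
\]
Then $w\perp u$. The terms of both sums are independent and centred, so
\[
\E\|w\|^2\le\sum_jp_j\|v_j\|^2\le D,\qquad
\E\|X^*(g'-g)\|^2\le\sum_j\frac{\|X^*(g1_{G_j})\|^2}{p_j}\le9C_0^2D .
\]
Let $w_j$ be $w$ with its $j$th term removed. By Jensen's inequality, $\E|Xw_j|\le\E|Xw|$ pointwise. On $G_j$, the function $g'$ vanishes unless $\omega_j=1$. Hence, on $G_j$,
\[
\E|g'X\xi'|=|g|\,\E|f-(1-p_j)Xv_j-Xw_j|\le\big(\tfrac18+2p_j\big)|fg|+|g|\,\E|Xw| .
\]
Outside the sets $G_j$ we have $\E|g'X\xi'|\le|fg|+|g|\,\E|Xw|$. Therefore
\[
\E\,D(\xi',g')\le\tfrac3{16}D+2D\max_jp_j+\varepsilon\|g\|_\infty\sqrt D\le\tfrac14D
\]
if $\varepsilon$ is small enough. By Markov's inequality, with probability at least $1/10$ we have simultaneously $D(\xi',g')\le D/2$, $\|w\|^2\le5D$ and $\|X^*(g'-g)\|^2\le45C_0^2D$.
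\end{proof}

We turn to the second case. Suppose that $N$ is a normal operator on $H$ such that $XN-M_zX$ is compact. By the Fuglede--Putnam theorem in the Calkin algebra,
\begin{equation}\label{FP}
X\chi(N)-\chi X\quad\text{is compact for every continuous function }\chi .
\end{equation}
We describe the oscillation of $Xv_n$, for a weakly null sequence $(v_n)$, by its Young measure. This is the limit of the laws of $(z,Xv_n(z))$ under $\sigma$.

Let $Z$ be a random point with law $\sigma$, and write $\Prob_z$ and $\E_z$ for conditioning on $Z=z$. Since the law of the first coordinate is fixed, convergence in law has two standard improvements (see \cite{Va}). It extends to test functions that are measurable in $z$, continuous in the other variables and dominated by an integrable function of $z$. Also, the portmanteau inequalities hold for Borel sets whose sections over each $z$ are open, or closed.

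\begin{definition}
A complex random variable $W$, defined jointly with $Z$, is a \emph{move with cost} $e\in L^1(\sigma)$ if there is a weakly null sequence $(v_n)$ such that $(z,Xv_n(z))$ converges in law to $(Z,W)$ and $\mu_{v_n}$ converges weakly to $e\sigma$. We say that $(v_n)$ \emph{realizes} $W$.
\end{definition}

\begin{lemma}\label{moves}
\begin{enumerate}
\item[(1)] Let $(v_n)$ be weakly null, with $(z,Xv_n)\to(Z,W)$ in law and $\mu_{v_n}\to e\sigma+\eta$, where $\eta\perp\sigma$. For every bounded Borel function $\beta$, the variable $\beta(Z)W$ is a move with cost $|\beta|^2e$. It is realized by vectors $v_n'$ with $Xv_n'-\beta Xv_n\to0$ in $L^1(\sigma)$.
\item[(2)] Let $W,W'$ be moves with costs $e,e'$, and let $\beta$ be a bounded random variable. Suppose that $W'$ is independent of $(W,\beta)$ given $Z$. Then $W+\beta W'$ is a move with cost $e+e'\,\E_z|\beta|^2$.
\item[(3)] A move $W$ with cost $e$ satisfies $\E_zW=0$ and $\E_z|W|^2\le e(z)$ almost everywhere.
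\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take uniformly bounded continuous functions $\chi_j$ that tend to $\beta$ almost everywhere for $\sigma$, and to $0$ almost everywhere for $\eta$. Put $v_n'=\chi_{j(n)}(N)v_n$, where $j(n)\to\infty$ slowly. The claim follows from \eqref{FP}, the identity $\mu_{\chi(N)v}=|\chi|^2\mu_v$, and the bound $\|(\chi_j-\beta)Xv_n\|_1\le\|\chi_j-\beta\|_2\|v_n\|$.

(2) Let $(v_n)$ and $(v_k')$ realize $W$ and $W'$. There are uniformly bounded Borel functions $\beta_n$ with $(z,Xv_n,\beta_n)\to(Z,W,\beta)$ in law. To find them, cut $\C^2$ into small continuity sets for the law of $(Z,W)$. On the preimage of each set, give $\beta_n$ the corresponding conditional law of $\beta$; this is possible because $\sigma$ has no atoms. Then refine the partition slowly.

For fixed $n$, part (1) gives a weakly null sequence $(v_{n,k})_k$ with $Xv_{n,k}-\beta_nXv_k'\to0$ in $L^1$ and $\mu_{v_{n,k}}\to|\beta_n|^2e'\sigma$. As $k\to\infty$ the cross terms vanish, so
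\[
\mu_{v_n+v_{n,k}}\to\mu_{v_n}+|\beta_n|^2e'\sigma .
\]
At the same time, $(z,X(v_n+v_{n,k}))$ converges in law to $(Z,Xv_n(Z)+\beta_n(Z)W')$. As $n\to\infty$, these two limits converge to $(e+e'\E_z|\beta|^2)\sigma$ and to $(Z,W+\beta W')$. A diagonal sequence $v_n+v_{n,k(n)}$ realizes the move.

(3) The sequence $Xv_n$ is weakly null in $L^2(\sigma)$, which gives $\E_zW=0$. For continuous $\chi$, \eqref{FP} gives
\[
\E|\chi(Z)W|^2\le\liminf_n\|\chi Xv_n\|^2\le\lim_n\|\chi(N)v_n\|^2=\int|\chi|^2e\,d\sigma. \qedhere
\]
\end{proof}

In particular, two moves can be glued along a Borel set of values of $Z$ and its complement.

\begin{proposition}\label{noncompact}
Suppose that $XN-M_zX$ is compact and that some move $W_0$ satisfies $\Prob_z(W_0\ne0)>0$ almost everywhere. Then $X$ has the halving property.
\end{proposition}

\begin{proof}
Write $f=X\xi$ and $D=D(\xi,g)>0$. Choose a set $I$ on which $|f|$ and $|g|$ are bounded above and away from zero, with $\int_I|fg|\,d\sigma>3D/4$. We shall shrink $I$ twice, keeping this inequality. On $I$, put $t=|g/f|$. Fix the constants
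\[
R=4\big(1+\sup_It\big),\qquad c=\frac1{8R^3}.
\]
Each new random variable below is taken independent of the earlier ones, given $Z$.

\emph{Step 1: small values can be made likely.} Consider the random walk that starts at $1$ and whose increments are copies of $W_0$, each multiplied by a uniform random rotation. Given $Z=z$, the increments are rotation invariant, not identically zero, and of finite variance. By the Chung--Fuchs theorem \cite{CF}, the walk almost surely visits every disc.

Fix $\rho>0$, and stop the walk on its first visit to $\Delta(0,\rho)$ or at time $k$, whichever comes first. By Lemma~\ref{moves}(2), the result is $1+W^{(k)}$ for a move $W^{(k)}$, and
\begin{equation}\label{walk}
\Prob_z(|1+W^{(k)}|<\rho)\to1\quad\text{almost everywhere.}
\end{equation}
After shrinking $I$, we thus have a move $W_*$ whose cost $e_*$ is bounded on $I$, and which satisfies there
\[
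\Prob_z\Big(|1+W_*|<\frac c{10R}\Big)\ge1-\frac c4 .
\]
Fix $0<\varepsilon<1/2$ with $R^2\varepsilon^2e_*\le t$ on $I$.

\emph{Step 2: a move that cheaper moves cannot imitate.} Let $p(z)$ be the essential supremum of $\Prob_z(|1+W|\le\varepsilon)$ over all moves $W$ whose cost is at most $t$ on $I$.

We have $p>0$ almost everywhere on $I$. Indeed, take a move from \eqref{walk} with $\rho=\varepsilon$ and cost $e$, and replace it by $0$ except with probability $\min\{1,t/e\}$. The resulting move has cost at most $t$.

By gluing, $p$ is an increasing limit of functions from its defining family. After shrinking $I$ again, $p$ is bounded away from zero on $I$, and there is a move $F_1-1$ of cost at most $t$ with
\[
\Prob_z(|F_1|\le\varepsilon)\ge(1-c/4)\,p\quad\text{on }I .
\]
By Lemma~\ref{moves}(3), $\E_zF_1=1$ and $\E_z|F_1|^2\le R/4$. Consequently
\[
1\le\E_z|F_1|\le\tfrac12+R\,\Prob_z\big(\tfrac12<|F_1|\le R\big)+\tfrac14 ,
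\]
so the event $\{1/2<|F_1|\le R\}$ has conditional probability at least $1/(4R)$.

On this event, and there only with probability $R^{-2}$, multiply $F_1$ by a new copy of $F_1$. Call the result $F_2$. By Lemma~\ref{moves}(2), $F_2-1$ is a move of cost at most $2t$, and
\[
\Prob_z(|F_2|\le R\varepsilon)\ge(1+2c)\,\Prob_z(|F_1|\le\varepsilon).
\]
On the event $\{|F_2|\le R\varepsilon\}$, multiply $F_2$ by $1+W_*$. Call the result $F_3$. Then $F_3-1$ is a move of cost at most $3t$ on $I$, where
\[
\Prob_z\big(|F_3|<c\varepsilon/10\big)\ge(1-c/4)^2(1+2c)\,p\ge(1+c)\,p .
\]

Let $(v_n)$ realize the move $(1_If)(Z)(F_3-1)$. Then $\lim\|v_n\|^2\le3D$, and $Xv_n\to0$ in $L^1$ outside $I$. Put
\[
G_n=\big\{z\in I:|f+Xv_n|<c\varepsilon|f|/10\big\}.
\]
Passing to a subsequence, $1_{G_n}$ converges weak$^*$ to a function $s$, and $s\ge(1+c)p$ on $I$. Define on $I$ the bounded weight $\omega=2|g|/(c\varepsilon s)$.

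\emph{Step 3: duality.} We claim that for all large $n$,
\begin{equation}\label{dom}
\Big|\int_IXx\,\bar g\,d\sigma\Big|\le\int_{G_n}\omega|Xx|\,d\sigma+2\sqrt D\,\|x\|\qquad(x\in H).
\end{equation}
Suppose that unit vectors $x_n$ violate \eqref{dom} along a subsequence. We may assume that $x_n\to x$ weakly and that $(x_n-x)$ satisfies the hypotheses of Lemma~\ref{moves}(1), with limit variable $W$ and density $e$. Then $\int e\,d\sigma\le1$. Put $q=Xx$ and $I'=\{z\in I:e<t|q|^2\}$. First,
\[
\int_{I\setminus I'}|gq|\,d\sigma\le\int_I\sqrt{|fg|\,e}\;d\sigma\le\sqrt D .
\]
Next, for $a>0$, let $\beta=1/q$ on $I'\cap\{|q|\ge a\}$ and $\beta=0$ elsewhere. Then $\beta(Z)W$ is a move of cost at most $t$. Since $a$ is arbitrary, $\Prob_z(|q+W|\le\varepsilon|q|)\le p$ on $I'$. As $s-p\ge cs/2$, it follows that
\[
\liminf_n\int_{G_n}\omega|Xx_n|\,d\sigma\ge\int_{I'}\omega\,\varepsilon|q|\,(s-p)\,d\sigma\ge\int_{I'}|gq|\,d\sigma .
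\]
Passing to the limit in the violated inequality gives
\[
\int_I|gq|\,d\sigma\ge\int_{I'}|gq|\,d\sigma+2\sqrt D .
\]
This contradicts the first estimate, and \eqref{dom} is proved.

By \eqref{dom} and the Hahn--Banach theorem, there is $g_n$ with $|g_n|\le\omega1_{G_n}$ and $\|X^*(g_n-g1_I)\|\le2\sqrt D$. Put $\xi'=\xi+v_n$ and $g'=g_n+g1_{\C\setminus I}$. Then
\[
D(\xi',g')\le\int_{G_n}\frac{|fg|}{5s}\,d\sigma+\int_{\C\setminus I}|g|\,|f+Xv_n|\,d\sigma\le\frac D5+\frac D4+o(1).
\]
Since $\pe{v_n,u}\to0$, any large $n$ gives the required pair, with $C=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{onesided}]
Discard the set on which $X$ vanishes identically. The hypotheses then persist when $\sigma$ is restricted to any set of positive measure. After each restriction we normalize $\sigma$ and $X$ again.

Suppose that $1_IX$ is bounded into $L^\infty$ for some $I$ of positive measure. By separability, for almost every $z\in I$, the map $x\mapsto Xx(z)$ defines a non zero bounded functional $\ell$ with $\ell S=z\ell$ and $\ell(\NN)=0$. Its kernel is the required subspace. So we may assume \eqref{U}.

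We next arrange that $X$ has the halving property. If $X$ is compact, this is Proposition~\ref{compact}. Otherwise $S-N$ is compact for a normal $N$, so $XN-M_zX$ is compact. There are two cases.

Suppose first that $X$ sends weakly null sequences to sequences that tend to zero in measure. For each $k\ge1$ there is then a subspace of finite codimension on whose unit ball $\sigma\{|Xx|>2^{-k}\}\le2^{-k-3}$. The sets given by Lemma~\ref{NM} have an intersection $\Omega$ of measure at least $1/2$, and $1_\Omega X$ is compact. We restrict $\sigma$ to $\Omega$ and apply Proposition~\ref{compact}.

In the other case, some weakly null sequence satisfies the hypotheses of Lemma~\ref{moves}(1) with a limit $W_0$ that is not identically zero. We restrict $\sigma$ to the set where $\Prob_z(W_0\ne0)>0$. There $W_0$ is a move, and Proposition~\ref{noncompact} applies.

Now choose $g_0\in L^\infty(\sigma)$ such that $u=X^*g_0$ is a unit vector, and note that $u\perp\NN$. Put $\xi_0=\delta u$, with $\delta>0$ so small that
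\[
C\sum_{k\ge0}\big(2^{-k}D(\xi_0,g_0)\big)^{1/2}<1 .
\]
The halving property gives pairs $(\xi_k,g_k)$ with $D(\xi_k,g_k)\le2^{-k}D(\xi_0,g_0)$ and $|\pe{\xi_{k+1}-\xi_k,u}|\le2^{-k-2}\delta$. The sequences $\xi_k$ and $X^*g_k$ converge in norm, say to $\xi$ and $\zeta$.

We have $\zeta\perp\NN$, and $\zeta\ne0$ because $\|\zeta-u\|<1$. Also $\pe{\xi,u}\ne0$, so $\xi\notin\NN$. For each $n\ge0$,
\[
|\pe{S^n\xi,\zeta}|=\lim_k\Big|\int z^nX\xi_k\,\bar g_k\,d\sigma\Big|\le\|M_z\|^n\lim_kD(\xi_k,g_k)=0 .
\]
The invariant subspace generated by $\NN$ and $\xi$ is therefore orthogonal to $\zeta$, and lies strictly between $\NN$ and $H$.
\end{proof}

\section{Trace class perturbations of normal operators}\label{sec3}

We now prove the main result.

\begin{theorem}\label{main}
Let $N\in\EL(H)$ be normal, let $K$ be of trace class, and let $T=N+K$.
\begin{enumerate}
\item[(a)] Let $M$ be an invariant subspace of $T$. If $\dim M>1$, then $T$ has an invariant subspace strictly between $\{0\}$ and $M$. If $\dim M^\perp>1$, then $T$ has one strictly between $M$ and $H$.
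\item[(b)] If an open disc $\Delta$ meets $\sigma(T)$, then $H_T(\overline\Delta)\ne\{0\}$. If $\overline\Delta$ does not contain $\sigma(T)$, then $H_T(\overline\Delta)$ is not dense. Unless $T$ is scalar, it has a non trivial hyperinvariant subspace.
\end{enumerate}
\end{theorem}

Fix a non zero invariant subspace $M$, and let $T_M=T|_M$. Write $K=AB$ with $A$ and $B$ Hilbert--Schmidt. Choose a Hilbert--Schmidt operator $B_0$ with $\ker B_0=M$. Define $\BB,\iota:H\to H\oplus H$ by
\[
\BB x=(Bx,B_0x),\qquad\iota x=(x,0).
\]
Let $E$ be the spectral measure of $N$. Consider the finite measure $\nu$ and its potentials
\[
\nu=\|E(\cdot)A\|_\HS^2+\|\BB E(\cdot)\|_\HS^2,\qquad
U_\alpha(z)=\int\frac{d\nu(\lambda)}{|\lambda-z|^\alpha}.
\]
We shall use the four transforms
\begin{align*}
F(z)&=\iota+\int\frac{\BB\,dE(\lambda)A}{\lambda-z},&
b_x(z)&=\int\frac{\BB\,dE(\lambda)x}{\lambda-z},\\
h_{x,y}(z)&=\int\frac{\pe{dE(\lambda)x,y}}{\lambda-z},&
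a_y(z)&=\int\frac{A^*dE(\lambda)y}{\bar\lambda-\bar z}.
\end{align*}
The integral in $F$ converges absolutely in Hilbert--Schmidt norm on $\{U_1<\infty\}$, a set of full area. When $M=H$ and $K$ has rank one, $F$ plays the role of the function $1+f_T$ in \cite{GG24}.

For $x,y,c\in H$ and $\cc\in H\oplus H$, the following identities hold wherever the integrals converge absolutely:
\begin{gather}
b_{Nx}=zb_x+\BB x,\qquad b_{Ac}=(F-\iota)c,\label{idb}\\
a_{N^*y}=\bar za_y+A^*y,\qquad a_{\BB^*\cc}=(F-\iota)^*\cc,\label{ida}\\
h_{Nx,y}=h_{x,N^*y}=zh_{x,y}+\pe{x,y},\quad h_{Ac,y}=\pe{c,a_y},\quad h_{x,\BB^*\cc}=\pe{b_x,\cc}.\label{idh}
\end{gather}
We need two estimates.

\begin{lemma}\label{weak}
If $\tau$ is admissible and $\eta$ takes values in a separable Hilbert space, then $\tau\{\|\widehat\eta\|>t\}\le3\|\eta\|/t$. In particular,
\[
\tau\{\|a_y\|>t\}\le3\|A\|_\HS\|y\|/t .
\]
\end{lemma}

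\begin{proof}
By monotone convergence we may assume that the space is finite dimensional. Let $\mathsf g$ be a standard Gaussian vector. Where $\|\widehat\eta\|>t$, we have $\Prob(|\pe{\widehat\eta,\mathsf g}|>t)\ge1/e$. The scalar measure $\pe{\eta,\mathsf g}$ has expected total variation at most $\|\eta\|$. Fubini's theorem gives the first estimate. The second follows by conjugation, since $A^*E(\cdot)y$ has total variation at most $\|A\|_\HS\|y\|$.
\end{proof}

\begin{lemma}\label{L2}
Let $\Omega$ be a bounded Borel set on which $U_{1/2}$ is bounded. Then $x\mapsto b_x$ and $y\mapsto a_y$ are compact operators from $H$ into vector-valued $L^2(\Omega,m)$.
\end{lemma}

\begin{proof}
For every Borel set $L$ we have $\|\BB E(L)x\|^2\le\nu(L)\mu_x(L)$. The Cauchy--Schwarz inequality then gives
\[
\|b_x(z)\|^2\le U_{1/2}(z)\int|\lambda-z|^{-3/2}d\mu_x(\lambda).
\]
Integrating over $\Omega$ proves boundedness. In the same way, the part of the integral over $|\lambda-z|<\delta$ defines an operator of norm $O(\delta^{1/4})$.

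For each $z$, the remaining part is a compact operator applied to $x$, of norm at most $\|\BB\|/\delta$. By dominated convergence, this part sends weakly null sequences to null sequences in $L^2(\Omega,m)$. The proof for $a_y$ is identical.
\end{proof}

\begin{definition}
Let $\Delta=\Delta(z_0,r)$ with $z_0\in\sigma(T_M)$. For $j\ge1$, put
\[
Z_j=\Big\{z\in\Delta:\ U_1(z)<\infty,\ \inf_{\|c\|=1}\|F(z)c\|<1/j\Big\}.
\]
The disc $\Delta$ is \emph{regular} if, for some $j$, every admissible $\tau$ satisfies $\tau(Z_j)\le\varepsilon_0r/2$. Otherwise it is \emph{degenerate}.
\end{definition}

\begin{proposition}\label{regular}
If $\Delta$ is regular, then at least one of the following holds.
\begin{enumerate}
\item[(i)] There are $\Omega\subset\Delta$ and a non zero compact $X:M\to L^2(\Omega,m)$ with $XT_M=M_zX$.
\item[(ii)] Both $H_{T_M}(\overline\Delta)$ and $H_{T_M^*}(\overline\Delta{}^*)$ are non zero.
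\end{enumerate}
If $M=H$, then \textup{(ii)} holds.
\end{proposition}

\begin{proof}
An admissible measure $\tau$ carried by $\Delta$ satisfies
\[
\int|\lambda-z|^{-1/2}d\tau(z)\le\int_0^\infty\min\{r,s^{-2}\}\,ds=2\sqrt r .
\]
So for a large $t$, independent of $\tau$, we have $\tau\{U_{1/2}>t\}\le\varepsilon_0r/2$. With $j$ as in the definition of regularity, put
\[
\Omega=\{z\in\Delta\setminus Z_j:\ U_1(z)<\infty,\ U_{1/2}(z)\le t\}.
\]
By Corollary~\ref{rep}, some $g_0\in L^\infty(\Omega)$ represents evaluation at $z_0$ on polynomials.

On $\Omega$, the operator $F(z)$ is bounded below by $1/j$. For $x\in M$, define
\[
s_x=(F^*F)^{-1}F^*b_x,\qquad\rho_x=b_x-Fs_x .
\]
Then $\|s_x\|\le j\|b_x\|$ and $\|\rho_x\|\le\|b_x\|$ pointwise. Since $\BB x=\iota Bx$ on $M$, \eqref{idb} gives $b_{Tx}=zb_x+FBx$. Hence
\begin{equation}\label{s}
s_{Tx}=zs_x+Bx,\qquad\rho_{Tx}=z\rho_x\qquad(x\in M).
\end{equation}
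If $\rho_x\ne0$ for some $x\in M$, then (i) holds with $Xx=\pe{\rho_x,\cc}$ for a suitable $\cc\in H\oplus H$. This operator is compact by Lemma~\ref{L2}.

That cannot happen when $M=H$. In that case $B_0=0$, and $\iota^*F(z)$ is an injective compact perturbation of the identity. So the range of $F(z)$ is $H\oplus\{0\}$, which contains $b_x(z)$.

Assume from now on that $b_x=Fs_x$ almost everywhere on $\Omega$, for each $x\in M$. Put
\[
r_{x,y}=h_{x,y}-\pe{s_x,a_y}\qquad(x\in M,\ y\in H).
\]
By \eqref{ida} and \eqref{idh}, $r_{x,\BB^*\cc}=\pe{\iota s_x,\cc}$. That is,
\[
r_{x,B^*c}=\pe{s_x,c},\qquad r_{x,B_0^*c}=0 .
\]
Together with \eqref{ida}, \eqref{idh} and \eqref{s}, the first of these formulas gives
\begin{equation}\label{res}
r_{Tx,y}=r_{x,T^*y}=z\,r_{x,y}+\pe{x,y}.
\end{equation}

We have $\int_\Delta|h_{x,y}|\,dm\le2\pi r\|x\|\|y\|$. In view of Lemma~\ref{L2}, for $g\in L^\infty(\Omega)$ the formula
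\[
\pe{R_gx,y}=\int_\Omega g\,r_{x,y}\,dm
\]
defines an operator $R_g:M\to H$ of norm $O(\|g\|_\infty)$. The range of $B_0^*$ is dense in $M^\perp$, so $R_g$ maps $M$ into $M$. By \eqref{res},
\begin{equation}\label{calc}
R_gT_M=T_MR_g=R_{zg}+\Big(\int_\Omega g\,dm\Big)I .
\end{equation}

Take $g=(z-z_0)g_0$. Applying \eqref{calc} to $g_0$ gives
\[
R_{g_0}(T_M-z_0)=(T_M-z_0)R_{g_0}=R_g+I .
\]
Since $z_0\in\sigma(T_M)$, it follows that $R_g\ne0$.

For $w\notin\overline\Delta$, the function $(z-z_0)/(z-w)$ vanishes at $z_0$ and is a uniform limit of polynomials on $\Delta$. Thus $g/(z-w)$ has integral zero, and \eqref{calc} gives
\[
(T_M-w)R_{g/(z-w)}=R_{g/(z-w)}(T_M-w)=R_g .
\]
The operator $R_{g/(z-w)}$ depends analytically on $w$. So the ranges of $R_g$ and $R_g^*$ lie in the two manifolds of (ii).
\end{proof}

\begin{proposition}\label{degenerate}
If $\Delta$ is degenerate, then there are a finite positive measure $\sigma$ on $\overline\Delta{}^*$ and a non zero bounded operator $X:H\to L^2(\sigma)$ with $XT^*=M_zX$ and $XM^\perp=\{0\}$.
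\end{proposition}

\begin{proof}
For each $j\ge2$ there is an admissible measure $\tau_j$ carried by $Z_j$, with $\varepsilon_0r/2<\|\tau_j\|\le r$. Using a countable dense subset of the unit sphere, choose a Borel field of unit vectors $d_j(z)$ on $Z_j$ with $\|F(z)d_j(z)\|<1/j$.

Let $H_0$ be the set of vectors $y$ for which the variation of $A^*E(\cdot)y$ is at most a constant multiple of $\nu$. This linear manifold contains the range of $\BB^*$ and is invariant under $N^*$, hence under $T^*$. It is dense: for any $y$, the measure $A^*E(\cdot)y$ has a density $\varphi$ with respect to $\nu$, and the vectors $E(\{\|\varphi\|\le n\})y\in H_0$ tend to $y$.

For $y\in H_0$, the function $Y_jy=\pe{a_y,d_j}$ is defined everywhere on $Z_j$. By \eqref{ida}, $Y_j\BB^*\cc=\pe{\cc,(F-\iota)d_j}$, and
\begin{equation}\label{approx}
Y_jT^*y-\bar z\,Y_jy=\pe{\iota A^*y,Fd_j},\qquad Y_jB_0^*c=\pe{(0,c),Fd_j}.
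\end{equation}
Both right-hand sides tend uniformly to zero as $j\to\infty$. If $(e_k)$ is an orthonormal basis of $H$, then also
\begin{equation}\label{nonzero}
\sum_k|Y_jB^*e_k|^2=\|\iota^*Fd_j-d_j\|^2\ge\tfrac14 .
\end{equation}

By Lemma~\ref{weak}, we may apply Lemma~\ref{NM} to $Y_j$ with $\delta=\varepsilon_0r/16$ and $a=3\|A\|_\HS/\delta$. We obtain sets $\Omega_j$ with $\tau_j(\Omega_j)\ge\varepsilon_0r/4$, such that the maps $Y_j$ extend to uniformly bounded operators $X_j:H\to L^2(\Omega_j,\tau_j)$.

Form the ultraproduct of these Hilbert spaces along a free ultrafilter, and put $\widetilde Xy=(X_jy)_j$. Multiplication by $\bar z$ induces there a normal operator $\widetilde N$ with spectrum in $\overline\Delta{}^*$. By \eqref{approx},
\[
\widetilde XT^*=\widetilde N\widetilde X,\qquad\widetilde XB_0^*=0 .
\]
In particular, $\widetilde X$ vanishes on $M^\perp$.

By \eqref{nonzero}, $\sum_k\|X_jB^*e_k\|^2\ge\varepsilon_0r/16$. The terms are dominated, uniformly in $j$, by a multiple of the summable sequence $\|B^*e_k\|^2$. Hence $\widetilde X\ne0$.

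Finally, compose $\widetilde X$ with the projection onto the reducing subspace of $\widetilde N$ generated by a non zero vector in the range of $\widetilde X$. By the spectral theorem, this subspace is some $L^2(\sigma)$ on which $\widetilde N$ acts as $M_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $\sigma(T_M)=\{\lambda\}$. If $P$ is the projection onto $M$, then
\[
T_M^*T_M-T_MT_M^*\ge P(T^*T-TT^*)|_M ,
\]
and the right-hand side is compact. So the image of $T_M-\lambda$ in the Calkin algebra is hyponormal and quasinilpotent, and hence zero. By Lomonosov's theorem \cite{Lo}, $T_M$ is scalar or has a non trivial hyperinvariant subspace.

(a) It suffices to prove the first assertion, since the second is the first applied to $T^*$ and $M^\perp$. By the preceding paragraph, we may assume that there are discs $\Delta_1,\Delta_2$ centred in $\sigma(T_M)$ with disjoint closures.

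If one of them is degenerate, combine Proposition~\ref{degenerate} with Theorem~\ref{onesided}, taking $S=T^*$ and $\NN=M^\perp$. The orthogonal complement of the resulting subspace is as required.

If Proposition~\ref{regular}(i) holds for one of them, apply Theorem~\ref{onesided} with $S=T_M$ and $\NN=\{0\}$.

In the remaining case, $H_{T_M}(\overline\Delta_1)$ and $H_{T_M^*}(\overline\Delta{}_2^*)$ are non zero, and \eqref{orth} completes the proof.

(b) Take $M=H$, and let $\Delta$ be a disc centred in $\sigma(T)$. If it is regular, then $H_T(\overline\Delta)\ne\{0\}$ by Proposition~\ref{regular}. If it is degenerate, then $TX^*=X^*M_z^*$ for the operator $X$ of Proposition~\ref{degenerate}, so $H_T(\overline\Delta)$ contains the range of $X^*$. Every open disc that meets $\sigma(T)$ contains such a disc, which proves the first assertion.

Applying the first assertion to $T^*$ and using \eqref{orth} gives the second. Together they yield a non trivial hyperinvariant subspace unless $\sigma(T)$ is a single point, and that case was treated above.
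\end{proof}

Assertion (a) can be restated for a class that is closed under restrictions, similarities, finite direct sums and trace class perturbations.

\begin{corollary}\label{below}
Let $S$ be an operator on a separable Hilbert space of dimension greater than one. Suppose that $JS-NJ$ is of trace class, where $N$ is normal and $J$ is bounded and bounded below. Then $S$ has a non trivial invariant subspace.
\end{corollary}

\begin{proof}
Let $J'$ be a bounded left inverse of $J$, and put $K=(JS-NJ)J'$. Then $(N+K)J=JS$, so $S$ is similar to a restriction of $N+K$.
\end{proof}

For example, the corollary covers every trace class perturbation of the direct sum of a subnormal operator and a backward shift of finite multiplicity. Here are two further consequences for $T$ itself.

\begin{corollary}
Let $T$ be a trace class perturbation of a normal operator.
\begin{enumerate}
\item[(1)] If $T^*$ has no eigenvalues, every maximal chain of proper invariant subspaces has dense union. In particular, $T$ has a dense linear manifold of non-cyclic vectors.
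\item[(2)] If every invariant subspace of $T$ is reducing, then $T$ is normal.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Otherwise the closure of the union is a maximal proper invariant subspace. By Theorem~\ref{main}(a) it has codimension one, so $T^*$ has an eigenvalue.

(2) Suppose that the compact operator $T^*T-TT^*$ has a non zero eigenvalue, with finite dimensional eigenspace $V$. The projection onto any reducing subspace of $T$ leaves $V$ invariant. Among the non zero intersections of $V$ with reducing subspaces, choose one of least dimension. Let $M$ be the reducing subspace that it generates.

If $M$ is the orthogonal sum of two reducing subspaces, then $M\cap V$ lies in one of them, which must be $M$. Thus $M$ is a minimal reducing subspace, and hence a minimal invariant subspace. By Theorem~\ref{main}(a), $\dim M=1$. But then $T^*T-TT^*$ vanishes on $M$, a contradiction.
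\end{proof}

\section{Obstructions to extending Theorem \ref{main}}\label{sec4}

One might hope for an invariant subspace between any two nested ones whose quotient has dimension greater than one. This fails already for the unperturbed operator in Pearcy's problem. In both examples below, $Q$ is an operator on an infinite dimensional separable Hilbert space with no non trivial invariant subspace \cite{Cl,Ba}, scaled so that $\|Q\|<1$.

\begin{example}
Let $N$ be diagonal, with eigenvalues forming a dense subset of the open unit disc. Then $N$ is a completely non-unitary contraction whose left essential spectrum contains the disc. By the dilation theorem of Bercovici, Foia\c{s} and Pearcy \cite{BFP}, every strict contraction on a separable space is unitarily equivalent to the compression of such an operator to $M_1\ominus M_2$, for some invariant subspaces $M_2\subset M_1$.

Apply this to $Q$. Then $M_1\ominus M_2$ is infinite dimensional, and no invariant subspace of $N$ lies strictly between $M_2$ and $M_1$. So in Theorem~\ref{main}(a) one cannot drop the requirement that one of the two ends be $\{0\}$ or $H$.
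\end{example}

\begin{example}
Let $N$ be the bilateral shift $(Na)_n=a_{n+1}$ on $\ell^2(\mathbb Z)$, and fix $y\ne0$. Define $(Jx)_n=\pe{Q^nx,y}$ for $n\ge0$, and $(Jx)_n=0$ for $n<0$. Then $J$ is compact and injective, and $JQ-NJ$ has rank one.

So in Corollary~\ref{below}, ``bounded below'' cannot be weakened to ``injective''. Likewise, in the compact case of Theorem~\ref{onesided}, the intertwining relation cannot be relaxed by an error of rank one.
\end{example}

Two stronger statements are not settled here. The first is that every trace class perturbation of a normal operator has a chain of invariant subspaces that is maximal among all chains of subspaces. By the first example, this cannot be proved by refining an arbitrary chain. The second is that every Hilbert--Schmidt perturbation of a normal operator has a non trivial invariant subspace. Theorem~\ref{onesided} gives this for any compact perturbation that admits a non zero intertwining with a normal operator. Our construction of such an intertwining, or of spectral subspaces, needs both $A$ and $B$ to be Hilbert--Schmidt.

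\end{document}
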